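\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short derivation of the distribution of a tagged particle in the
$q$-deformed totally asymmetric zero range process with site dependent rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lee and Wang expressed the distribution of any particle of a finite $q$-TAZRP,
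with arbitrary initial condition and site dependent rates, as a sum of contour
integrals indexed by subsets of the particles. We give a short proof of both
forms of their formula. A generating function of the integrals is shown to solve
the backward equation, because the terms that are not antisymmetric cancel in
pairs. Transition probabilities, sums over final configurations and sums over
permutations do not enter this proof. The same generating function gives their
Fredholm determinant formula for the step initial condition, and their large time
limit follows by dominated convergence.
\end{abstract}

\section{Introduction}

In the $q$-deformed Totally Asymmetric Zero Range Process ($q$-TAZRP), a site
$x\in\Z$ holding $k$ particles passes one of them to $x+1$ at rate
\begin{equation}\label{eq:rate}
  a_x(1-q^k)=b_x(1+q+\dots+q^{k-1}),\qquad b_x=(1-q)a_x .
\end{equation}
Here $q\in(0,1)$, and the $a_x$ range over a compact subset of $(0,\infty)$. The
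homogeneous model goes back to Sasamoto and Wadati \cite{SW}. Korhonen and Lee
\cite{KL} computed its transition probability, and Wang and Waugh \cite{WW} did so
for general $a_x$. From the latter formula Lee and Wang \cite{LW} obtained the
distribution of the $n$-th particle for every finite initial condition, a
counterpart of the formulas of Tracy and Widom \cite[Theorems 5.1 and 5.2]{TW1}
for the asymmetric simple exclusion process. They deduced a Fredholm determinant
formula and a limit theorem for the step initial condition, in parallel with
\cite{TW2,TW3}.

The purpose of this paper is to prove the finite system theorem of \cite{LW},
Theorem \ref{thm:finite} below, directly from the generator. The only tools are
the residue theorem and the $q$-binomial theorem. We also give complete proofs of
its two consequences, Theorems \ref{thm:step} and \ref{thm:asymp}.

\subsection{Definition of the model}

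With $N$ particles, the state at time $t$ is $X(t)=(x_1(t),\dots,x_N(t))$, an
element of
\[
  \W_N=\{(y_1,\dots,y_N)\in\Z^N : y_1\ge\dots\ge y_N\}.
\]
We write $\Prob_Y$ and $\E_Y$ for probability and expectation when $X(0)=Y$. A
\emph{stack} of $Y$ is a maximal set of labels $\{i,\dots,i+k-1\}$ with
$y_i=\dots=y_{i+k-1}$. The particle that leaves a stack is the one with the
smallest label, so the order is preserved. Let $e_i$ be the $i$-th unit vector and
put
\[
  (D_ig)(Y)=b_{y_i}\bigl(g(Y+e_i)-g(Y)\bigr).
\]
By \eqref{eq:rate}, the generator is
\begin{equation}\label{eq:generator}
  (Lg)(Y)=\sum_{\text{stacks }\{i,\dots,i+k-1\}\text{ of }Y}
          (1+q+\dots+q^{k-1})\,(D_ig)(Y).
\end{equation}
It is a bounded operator on $\ell^\infty(\W_N)$, so that
$\E_Y g(X(t))=\sum_{k\ge0}t^k(L^kg)(Y)/k!$ for bounded $g$.

The \emph{step initial condition} $0^\infty$ places infinitely many particles
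$x_1,x_2,\dots$ at the origin and none elsewhere. They leave the origin in order,
at the times of a Poisson process of rate $a_0$, and then move according to
\eqref{eq:rate}.

\subsection{Relationship with earlier proofs and with the $q$-TASEP}

The proof in \cite{LW} follows the plan of \cite{TW1}. It starts from the
transition probability, a sum of $N!$ integrals, and sums it over final
configurations. Two inductions, each with its own determinant identity, treat the
leftmost and the rightmost particle. Combining them produces integrals over
contours of mixed type, which are expanded by residues and recombined through a
further identity. Transition probabilities are also the starting point on a ring
\cite{LSW}. We know of no other proof of Theorem \ref{thm:finite} for general $n$
and $Y$.

For the rightmost particle, where the formula is a single integral, a quicker
argument is known. Borodin, Corwin and Sasamoto
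\cite[Proposition 2.7 and Theorem 2.11]{BCS} computed the $q$-moments of the
$q$-deformed totally asymmetric simple exclusion process ($q$-TASEP) by checking
that this integral solves the backward equation of the $q$-TAZRP, written as a free
equation with two-body boundary conditions. This is the work closest to ours, and
Lemma \ref{lem:J} is their verification, arranged to cover two kinds of contours.
What we add is that the boundary conditions survive a $q$-weighted summation over
subsets of the particles, and that at $t=0$ the sum is a product which determines
how many particles lie beyond a given site. Thus the general particle costs only a
few lines more than the rightmost one.

Related ideas occur elsewhere. Carinci, Giardin\`a and Redig \cite[Section 3]{CGR}
write factorial moments as unweighted sums over subsets of the initial
configuration for ``consistent'' systems, such as independent walks. Weights like
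ours are familiar from self-dualities based on quantum groups \cite{CGRS,Kuan}. The
symmetrization in Section \ref{sec:step} is the standard one
\cite{BC,BCS,LW,TW2}, and identity \eqref{eq:gen-step} there is a form of the
Cauchy-type determinant formula for the $q$-TASEP \cite{BC,BCS}. No result from the
papers named in this subsection is assumed below.

\subsection{Main results}

For $p>0$, $p\neq1$, we use the notation
\[
  (\zeta;p)_h=\prod_{j=0}^{h-1}(1-p^j\zeta),\qquad
  \gauss{r}{k}_p=\frac{(p;p)_r}{(p;p)_k\,(p;p)_{r-k}} .
\]
Closed contours are simple, piecewise smooth and positively oriented, and do not
pass through $0$. Fix $M\in\Z$ and set
\[
  B_r(w_1,\dots,w_r)=\prod_{1\le i<j\le r}\frac{w_i-w_j}{qw_i-w_j},\qquad
  f_y(w)=e^{-wt}\prod_{y\le k\le M}\frac{b_k}{b_k-w}\prod_{M<k<y}\frac{b_k-w}{b_k}.
\]
At least one of the two products in $f_y$ is empty. Let $C$ be a circle centred at
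$0$ with every $b_k$ inside. Let $\tilde C_1,\dots,\tilde C_N$ be closed contours
with every $b_k$ inside and $0$ outside, such that $q\tilde C_i$ lies inside
$\tilde C_j$ for $i<j$. Define
\begin{equation}\label{eq:I}
  I(y_1,\dots,y_r)=\oint_{C}\frac{dw_1}{2\pi\ii w_1}\dotsi
  \oint_{C}\frac{dw_r}{2\pi\ii w_r}\,B_r(w_1,\dots,w_r)\prod_{a=1}^r f_{y_a}(w_a),
\end{equation}
and let $\tilde I(y_1,\dots,y_r)$ be the same integral with $w_a$ running over
$\tilde C_a$. For a set $S=\{s_1<\dots<s_r\}\subseteq\{1,\dots,N\}$, put
$Y_S=(y_{s_1},\dots,y_{s_r})$, $\sigma(S)=s_1+\dots+s_r$, and
\[
  c_S(n)=(-1)^nq^{\binom n2-nr+\sigma(S)}\gauss{r-1}{n-1}_q,\qquad
  \tilde c_S(n)=(-1)^nq^{\binom n2+\binom r2+\sigma(S)}\gauss{r-1}{n-1}_q .
\]

\begin{theorem}[Lee and Wang \cite{LW}]\label{thm:finite}
For all $Y\in\W_N$, $M\in\Z$, $t\ge0$ and $1\le n\le N$,
\begin{align}
  \Prob_Y(x_n(t)>M)
    &=\sum_{r=n}^N(-1)^r\sum_{|S|=r}c_S(n)\,I(Y_S),\label{eq:right}\\
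  \Prob_Y(x_{N-n+1}(t)\le M)
    &=\sum_{r=n}^Nq^{-rN}\sum_{|S|=r}\tilde c_S(n)\,\tilde I(Y_S).\label{eq:left}
\end{align}
\end{theorem}

The Fredholm determinant of a continuous kernel $K$ on an oriented contour $\Gamma$
is the series
\begin{equation}\label{eq:fredholm}
  \det(1+\zeta K)=\sum_{r=0}^\infty\frac{\zeta^r}{r!}\int_{\Gamma^r}
  \det\bigl[K(w_i,w_j)\bigr]_{i,j=1}^r\prod_{a=1}^r\frac{dw_a}{2\pi\ii},
\end{equation}
which is the operator determinant when $K$ is of trace class. For $M\ge0$, take a
closed contour $\Gamma$ having $0,b_0,\dots,b_M$ and $q\Gamma$ inside, and on it the
kernel
\[
  K_{M,t}(w,w')=\frac{f_0(w)}{qw'-w}
  =\frac{e^{-wt}}{qw'-w}\prod_{k=0}^M\frac{b_k}{b_k-w}.
\]

\begin{theorem}[Lee and Wang \cite{LW}]\label{thm:step}
For $m\ge1$, $M\ge0$, $t\ge0$ and $R>q^{1-m}$,
\begin{equation}\label{eq:step}
  \Prob_{0^\infty}(x_m(t)>M)
  =\oint_{|\zeta|=R}\frac{\det(1+\zeta K_{M,t})}{(\zeta;q)_m}\,
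   \frac{d\zeta}{2\pi\ii\zeta}.
\end{equation}
\end{theorem}

\begin{theorem}[Lee and Wang \cite{LW}]\label{thm:asymp}
Fix $\tau\in\R$, an integer $l\ge-1$ and $\beta_0,\dots,\beta_l>0$. Let
\[
  M=n+l+1,\qquad t=n-\tau\sqrt n,\qquad
  b_k=\beta_k/\sqrt n\ \ (0\le k\le l),\qquad b_k=1\ \ (k>l).
\]
On the line $\Gamma_\infty=\{\Re z=-1\}$, oriented downward, define
\[
  \K(z,w)=\frac{e^{w^2/2+\tau w}\gamma(w)}{qz-w},\qquad
  \gamma(w)=\prod_{k=0}^l\frac{\beta_k}{\beta_k-w}.
\]
Then $\det(1+\zeta K_{M,t})\to\det(1+\zeta\K)$ as $n\to\infty$, locally uniformly in
$\zeta\in\C$. Consequently, for $m\ge1$ and $R>q^{1-m}$,
\[
  \lim_{n\to\infty}\Prob_{0^\infty}(x_m(t)>M)
  =\oint_{|\zeta|=R}\frac{\det(1+\zeta\K)}{(\zeta;q)_m}\,\frac{d\zeta}{2\pi\ii\zeta}.
\]
\end{theorem}

\begin{remark}
We have corrected three misprints in the statements of the arXiv version of
\cite{LW}. There the factor $(-1)^r$ of \eqref{eq:right} is printed twice, and a
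superfluous product sign precedes $B_r$; the formulas reached in
\cite[Section 2.1.3]{LW} are \eqref{eq:right} and \eqref{eq:left}. Also, the
denominator of $\K$ is printed as $w-qz$, which would require $\Gamma_\infty$ to be
oriented upward.
\end{remark}

\subsection*{Organization of the paper}

Section \ref{sec:finite} contains the whole proof of Theorem \ref{thm:finite}.
Theorem \ref{thm:step} is derived in Section \ref{sec:step}, and Theorem
\ref{thm:asymp} in Section \ref{sec:asymp}.

\section{Distribution of a tagged particle}

\subsection{Finite system with an arbitrary initial condition}\label{sec:finite}

We treat the two formulas together. Let $\Gamma_1,\dots,\Gamma_N$ be closed contours
with every $b_k$ inside, such that $q\Gamma_i$ lies inside $\Gamma_j$ for $i<j$. We
allow two cases:
\begin{itemize}
\item[(A)] $0$ is inside every $\Gamma_a$. Put $\chi(y)=\one_{y>M}$ and
  $\epsilon_r=1$.
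\item[(B)] $0$ is outside every $\Gamma_a$. Put $\chi(y)=\one_{y\le M}$ and
  $\epsilon_r=(-1)^rq^{\binom r2}$.
\end{itemize}
For $(y_1,\dots,y_r)\in\Z^r$, not necessarily ordered, let
\begin{equation}\label{eq:J}
  J_t(y_1,\dots,y_r)=\epsilon_r\oint_{\Gamma_1}\frac{dw_1}{2\pi\ii w_1}\dotsi
  \oint_{\Gamma_r}\frac{dw_r}{2\pi\ii w_r}\,
  B_r(w_1,\dots,w_r)\prod_{a=1}^rf_{y_a}(w_a),
\end{equation}
with $J_t=1$ for $r=0$. This is an entire function of $t$. The choice $\Gamma_a=C$
falls under (A) and gives $J_t=I$. The choice $\Gamma_a=\tilde C_a$ falls under (B)
and gives $J_t=\epsilon_r\tilde I$.

\subsubsection{A generating function for all particles}

\begin{proposition}\label{prop:gen}
In both cases, for $Y\in\W_N$, $t\ge0$ and $\zeta\in\C$,
\begin{equation}\label{eq:gen}
  \E_Y\prod_{s=1}^N\bigl(1-\zeta q^{s-1}\chi(x_s(t))\bigr)
  =\sum_{S\subseteq\{1,\dots,N\}}(-\zeta)^{|S|}q^{\sigma(S)-|S|}\,J_t(Y_S).
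\end{equation}
\end{proposition}

We need three properties of a single integral.

\begin{lemma}\label{lem:J}
At a point $(y_1,\dots,y_r)\in\Z^r$ we have
\begin{itemize}
\item[(a)] $\partial_tJ_t=(D_1+\dots+D_r)J_t$;
\item[(b)] $D_{a+1}J_t=qD_aJ_t$ if $y_a=y_{a+1}$;
\item[(c)] $J_0=\chi(y_1)\dotsm\chi(y_r)$ if $y_1\ge\dots\ge y_r$.
\end{itemize}
\end{lemma}

\begin{proof}
With the other variables fixed on their contours, the possible poles of the
integrand in $w_a$ are $0$ and
\begin{equation}\label{eq:poles}
  b_k\ \text{ and }\ qw_h\ (h<a),\ \text{ inside }\Gamma_a;\qquad\quad
  w_j/q\ (j>a),\ \text{ outside }\Gamma_a .
\end{equation}

(a) For every $y\in\Z$ we have $b_y(f_{y+1}-f_y)=-wf_y=\partial_tf_y$. Thus $D_a$
multiplies the integrand by $-w_a$, and $\partial_t$ multiplies it by
$-(w_1+\dots+w_r)$.

(b) The operator $D_{a+1}-qD_a$ multiplies the integrand by $qw_a-w_{a+1}$, which
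cancels a denominator of $B_r$. As $y_a=y_{a+1}$, the result is antisymmetric in
$w_a$ and $w_{a+1}$. By \eqref{eq:poles} and the assumption on $0$, the contours
$\Gamma_a$ and $\Gamma_{a+1}$ enclose the same remaining poles in $w_{a+1}$. We may
therefore integrate $w_{a+1}$ over $\Gamma_a$, and the integral vanishes by
antisymmetry.

(c) At $t=0$, the function $f_y$ is a polynomial if $y>M$, and is $O(1/w)$ at
infinity if $y\le M$. Always $f_y(0)=1$. Hence \eqref{eq:poles} gives two rules.

If $y_1>M$, the only possible pole in $w_1$ inside $\Gamma_1$ is $0$. The $w_1$
integral vanishes in case (B). In case (A) it replaces $B_r$ by
$B_r(0,w_2,\dots,w_r)=B_{r-1}(w_2,\dots,w_r)$.

If $y_r\le M$, the integrand is $O(w_r^{-2})$ at infinity, and the only possible
pole in $w_r$ outside $\Gamma_r$ is $0$. The $w_r$ integral vanishes in case (A). In
case (B) it replaces $B_r$ by
$-B_r(w_1,\dots,w_{r-1},0)=-q^{1-r}B_{r-1}(w_1,\dots,w_{r-1})$.

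So in case (A), $J_0=0$ unless all $y_a>M$, and then $r$ uses of the first rule give
$J_0=1$. In case (B), $J_0=0$ unless all $y_a\le M$, and then $r$ uses of the second
rule give $J_0=\epsilon_r\prod_{a=1}^r(-q^{1-a})=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Let $U_t(Y)$ be the right-hand side of \eqref{eq:gen}, for any $Y\in\Z^N$ and
$t\in\C$. Since $J_t(Y_S)$ does not depend on $y_s$ for $s\notin S$, Lemma
\ref{lem:J}(a) gives
\begin{equation}\label{eq:free}
  \partial_tU_t=(D_1+\dots+D_N)U_t .
\end{equation}
We claim that
\begin{equation}\label{eq:boundary}
  (D_{i+1}-qD_i)U_t(Y)=0\qquad\text{if }y_i=y_{i+1}.
\end{equation}
A set $S$ containing neither $i$ nor $i+1$ contributes zero. So does a set
containing both, by Lemma \ref{lem:J}(b). The other sets come in pairs
$S=T\cup\{i\}$, $S'=T\cup\{i+1\}$. For such a pair, $Y_S=Y_{S'}$ and
$(Y+e_i)_S=(Y+e_{i+1})_{S'}$, so
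\[
  D_i\bigl[J_t(Y_S)\bigr]=D_{i+1}\bigl[J_t(Y_{S'})\bigr].
\]
The weight of $S'$ in \eqref{eq:gen} is $q$ times that of $S$, and
\[
  (D_{i+1}-qD_i)\bigl[J_t(Y_S)+qJ_t(Y_{S'})\bigr]
  =qD_{i+1}\bigl[J_t(Y_{S'})\bigr]-qD_i\bigl[J_t(Y_S)\bigr]=0 .
\]
This proves \eqref{eq:boundary}.

By \eqref{eq:boundary}, a stack $\{i,\dots,i+k-1\}$ of $Y\in\W_N$ contributes
$(1+q+\dots+q^{k-1})D_iU_t(Y)$ to \eqref{eq:free}. Comparing with
\eqref{eq:generator}, we get $\partial_tU_t=LU_t$ on $\W_N$. The sum
\eqref{eq:generator} is finite, so $\partial_t^kU_t=L^kU_t$ for all $k$. By Lemma
\ref{lem:J}(c),
\[
  U_0(Y)=\sum_S\prod_{s\in S}\bigl(-\zeta q^{s-1}\chi(y_s)\bigr)
        =\prod_{s=1}^N\bigl(1-\zeta q^{s-1}\chi(y_s)\bigr),\qquad Y\in\W_N,
\]
which is bounded. As $U_t(Y)$ is entire in $t$, its Taylor series gives
$U_t(Y)=\sum_kt^k(L^kU_0)(Y)/k!=\E_YU_0(X(t))$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:finite}}

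Let $p\in\{q,q^{-1}\}$, and let the circle $|\zeta|=R$ enclose the zeros of
$(\zeta;p)_n$. For integers $h\ge0$,
\begin{equation}\label{eq:indicator}
  \oint_{|\zeta|=R}\frac{(\zeta;p)_h}{(\zeta;p)_n}\,\frac{d\zeta}{2\pi\ii\zeta}
  =\one_{h\ge n}.
\end{equation}
Indeed, for $h\ge n$ the ratio is a polynomial with constant term $1$, while for
$h<n$ it is $O(1/\zeta)$ and has no pole outside the circle. Next, the $q$-binomial
theorem \cite[Corollary 10.2.2(d)]{AAR} states that
$1/(z;p)_n=\sum_{k\ge0}\gauss{n+k-1}{n-1}_pz^k$ for small $z$. Applying it to
$(\zeta;p)_n=(-\zeta)^np^{\binom n2}(\zeta^{-1};p^{-1})_n$, we find
\begin{equation}\label{eq:monomial}
  \oint_{|\zeta|=R}\frac{(-\zeta)^r}{(\zeta;p)_n}\,\frac{d\zeta}{2\pi\ii\zeta}
  =(-1)^{r-n}p^{-\binom n2}\gauss{r-1}{n-1}_{1/p}\qquad(r\ge n),
\end{equation}
and the integral is $0$ for $r<n$.

\paragraph{The $n$-th particle from the right}
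Take $\Gamma_a=C$, and let $H$ be the number of particles to the right of $M$ at
time $t$. Their labels are $1,\dots,H$. So the left-hand side of \eqref{eq:gen} is
$\E_Y(\zeta;q)_H$, and $x_n(t)>M$ exactly when $H\ge n$. By \eqref{eq:indicator} and
\eqref{eq:monomial} with $p=q$,
\[
  \Prob_Y(x_n(t)>M)=\sum_{r=n}^N\sum_{|S|=r}
  (-1)^{r-n}q^{\sigma(S)-r-\binom n2}\gauss{r-1}{n-1}_{1/q}I(Y_S).
\]
Since $\gauss{r-1}{n-1}_{1/q}=q^{-(n-1)(r-n)}\gauss{r-1}{n-1}_q$, this is
\eqref{eq:right}.

\paragraph{The $n$-th particle from the left}
Take $\Gamma_a=\tilde C_a$, and replace $\zeta$ by $q^{1-N}\zeta$ in \eqref{eq:gen}.
The particles with $x_s(t)\le M$ have labels $H+1,\dots,N$. So the left-hand side
becomes $\E_Y(\zeta;q^{-1})_{N-H}$, and $x_{N-n+1}(t)\le M$ exactly when $N-H\ge n$.
By \eqref{eq:indicator} and \eqref{eq:monomial} with $p=q^{-1}$,
\[
  \Prob_Y(x_{N-n+1}(t)\le M)=\sum_{r=n}^N\sum_{|S|=r}
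  (-1)^{r-n}q^{\sigma(S)-rN+\binom n2}\gauss{r-1}{n-1}_q\epsilon_r\tilde I(Y_S).
\]
Since $\epsilon_r=(-1)^rq^{\binom r2}$, this is \eqref{eq:left}. \qed

\subsection{Infinite system with the step initial condition}\label{sec:step}

We now prove Theorem \ref{thm:step}. Let $H$ again count the particles to the right
of $M$ at time $t$. We show that
\begin{equation}\label{eq:gen-step}
  \E_{0^\infty}(\zeta;q)_H=\det(1+\zeta K_{M,t}).
\end{equation}
Because $|(\zeta;q)_h|\le e^{|\zeta|/(1-q)}$ for all $h$, formula \eqref{eq:step}
then follows from \eqref{eq:indicator} and Fubini's theorem.

Neither side of \eqref{eq:gen-step} depends on the $b_k$ with $k<0$ or $k>M$, so we
set these equal to $b_0$. Then the choice $\Gamma_a=\Gamma$ falls under case (A).
Write $0^r=(0,\dots,0)\in\W_r$. Proposition \ref{prop:gen} reads
\begin{equation}\label{eq:gen-N}
  \E_{0^N}(\zeta;q)_H=\sum_{r=0}^N(-\zeta)^rJ_t(0^r)
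  \sum_{0\le j_1<\dots<j_r<N}q^{j_1+\dots+j_r}.
\end{equation}
The coefficient of $\zeta^N$ in \eqref{eq:gen} shows that
$J_t(0^N)=\Prob_{0^N}(x_N(t)>M)$, so $0\le J_t(0^r)\le1$ for every $r$. As
$N\to\infty$, the inner sum in \eqref{eq:gen-N} increases to
$q^{\binom r2}/(q;q)_r$.

For the left-hand side, construct the departures from $0$ in the $N$-particle system
by thinning the Poisson process of the infinite system: after $j$ departures, keep
the next point with probability $1-q^{N-j}$. Use the same clocks at the positive
sites. Almost surely there are finitely many points in $[0,t]$, so with probability
tending to $1$ all of them are kept, and then $H$ is the same in both systems.
Dominated convergence on both sides of \eqref{eq:gen-N} now gives
\begin{equation}\label{eq:series}
  \E_{0^\infty}(\zeta;q)_H
  =\sum_{r=0}^\infty\frac{(-\zeta)^rq^{\binom r2}}{(q;q)_r}\,J_t(0^r).
\end{equation}

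It remains to symmetrize the integrand of $J_t(0^r)$. Put
$P=\prod_{i\ne j}(w_i-w_j)/(qw_i-w_j)$, so that
$B_r=P\prod_{i<j}(w_i-qw_j)/(w_i-w_j)$. The identity \cite[Chapter III, (1.4)]{Mac}
and Cauchy's determinant are, respectively,
\[
  \sum_{\pi\in S_r}\prod_{i<j}\frac{w_{\pi(i)}-qw_{\pi(j)}}{w_{\pi(i)}-w_{\pi(j)}}
  =\frac{(q;q)_r}{(1-q)^r},\qquad
  \det\Bigl[\frac1{qw_j-w_i}\Bigr]_{i,j=1}^r
  =\frac{q^{\binom r2}P}{(q-1)^rw_1\dotsm w_r}.
\]
Averaging the integrand over permutations of the variables therefore yields
\[
  \frac{(-1)^rq^{\binom r2}}{(q;q)_r}\,J_t(0^r)
  =\frac1{r!}\int_{\Gamma^r}\det\bigl[K_{M,t}(w_i,w_j)\bigr]_{i,j=1}^r
   \prod_{a=1}^r\frac{dw_a}{2\pi\ii}.
\]
Hence \eqref{eq:series} is the series \eqref{eq:fredholm}, and \eqref{eq:gen-step}
is proved. \qed

\section{Asymptotics}\label{sec:asymp}

In this section we prove Theorem \ref{thm:asymp}. By \eqref{eq:gen-step}, the
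determinant is the same for every permitted contour $\Gamma$. For large $n$ we may
take $\Gamma=n^{-1/2}\Lambda_n$, where $\Lambda_n$ is the boundary of the convex
region $\{\Re z>-1,\ |z|<3\sqrt n\}$. It consists of a downward segment of
$\Gamma_\infty$ and a circular arc. The substitution $w=z/\sqrt n$ turns $K_{M,t}$
into the kernel
\[
  \frac{F_n(z)}{qz'-z}\quad\text{on }\Lambda_n,\qquad
  F_n(z)=\gamma(z)\,e^{-(\sqrt n-\tau)z}\Bigl(1-\frac z{\sqrt n}\Bigr)^{-n-1}.
\]
Expanding the logarithm shows that $F_n(z)\to e^{z^2/2+\tau z}\gamma(z)$ for each
$z\in\Gamma_\infty$. So this kernel converges pointwise to $\K(z',z)$, the transpose
of $\K$.

We need three bounds. First, $|qz'-z|\ge1-q$ for $z,z'\in\Lambda_n$: compare real
parts if $z$ is on the segment, and moduli if $z$ is on the arc.

Second, for large $n$ we have $|\gamma|\le1$ on $\Lambda_n$. On the arc, $\Re z\ge-1$
and $|1-z/\sqrt n|\ge2$, so
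\begin{equation}\label{eq:arc}
  \int_{\text{arc}}|F_n(z)|\,|dz|\le6\pi\sqrt n\,e^{\sqrt n-\tau}\,2^{-n-1}
  \longrightarrow0 .
\end{equation}

Third, for $z=-1+\ii y$,
\[
  \Bigl|1-\frac z{\sqrt n}\Bigr|^{n+1}
  =\Bigl(1+\frac1{\sqrt n}\Bigr)^{n+1}
   \Bigl(1+\frac{y^2}{(\sqrt n+1)^2}\Bigr)^{(n+1)/2}
  \ge e^{\sqrt n-1/2}\Bigl(1+\frac{y^2}4\Bigr).
\]
Here we used $\log(1+x)\ge x-x^2/2$ for $x\ge0$, Bernoulli's inequality, and
$(\sqrt n+1)^2\le2(n+1)$. Hence
\begin{equation}\label{eq:segment}
  |F_n(-1+\ii y)|\le\frac{e^{1/2-\tau}}{1+y^2/4}.
\end{equation}

By the first bound and Hadamard's inequality, the $r\times r$ determinant in
\eqref{eq:fredholm} has modulus at most $r^{r/2}(1-q)^{-r}\prod_a|F_n(z_a)|$. By
\eqref{eq:arc} and \eqref{eq:segment}, the $r$-th term of the series is then bounded
by $r^{r/2}(A|\zeta|)^r/r!$, with $A$ independent of $r$ and of large $n$. This bound
is summable, so it suffices to take the limit term by term. In the $r$-th term, the
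region where some variable lies on the arc contributes $o(1)$, again by
\eqref{eq:arc} and \eqref{eq:segment}. The rest tends to the $r$-th term of
$\det(1+\zeta\K)$ by \eqref{eq:segment} and dominated convergence. Thus the
determinants converge locally uniformly in $\zeta$, and the last assertion of the
theorem follows from \eqref{eq:step}. \qed

\begin{thebibliography}{99}

\bibitem{AAR} G.~E. Andrews, R.~Askey and R.~Roy, \emph{Special Functions},
Cambridge University Press, 1999.

\bibitem{BC} A.~Borodin and I.~Corwin, Macdonald processes,
\emph{Probab. Theory Related Fields} 158 (2014), 225--400.

\bibitem{BCS} A.~Borodin, I.~Corwin and T.~Sasamoto, From duality to determinants
for $q$-TASEP and ASEP, \emph{Ann. Probab.} 42 (2014), 2314--2382.

\bibitem{CGR} G.~Carinci, C.~Giardin\`a and F.~Redig, Consistent particle systems
and duality, arXiv:1907.10583.

\bibitem{CGRS} G.~Carinci, C.~Giardin\`a, F.~Redig and T.~Sasamoto, A generalized
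asymmetric exclusion process with $U_q(\mathfrak{sl}_2)$ stochastic duality,
arXiv:1407.3367.

\bibitem{KL} M.~Korhonen and E.~Lee, The transition probability and the probability
for the left-most particle's position of the $q$-TAZRP, arXiv:1308.4769.

\bibitem{Kuan} J.~Kuan, A multi-species ASEP$(q,j)$ and $q$-TAZRP with stochastic
duality, arXiv:1605.00691.

\bibitem{LW} E.~Lee and D.~Wang, Distributions of a particle's position and their
asymptotics in the $q$-deformed totally asymmetric zero range process with site
dependent jumping rates, arXiv:1703.08839.

\bibitem{LSW} Z.~Liu, A.~Saenz and D.~Wang, Integral formulas of ASEP and $q$-TAZRP
on a ring, arXiv:1905.02987.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{SW} T.~Sasamoto and M.~Wadati, Exact results for one-dimensional totally
asymmetric diffusion models, \emph{J. Phys. A} 31 (1998), 6057--6071.

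\bibitem{TW1} C.~A. Tracy and H.~Widom, Integral formulas for the asymmetric simple
exclusion process, \emph{Comm. Math. Phys.} 279 (2008), 815--844.

\bibitem{TW2} C.~A. Tracy and H.~Widom, A Fredholm determinant representation in
ASEP, \emph{J. Stat. Phys.} 132 (2008), 291--300.

\bibitem{TW3} C.~A. Tracy and H.~Widom, Asymptotics in ASEP with step initial
condition, \emph{Comm. Math. Phys.} 290 (2009), 129--154.

\bibitem{WW} D.~Wang and D.~Waugh, The transition probability of the $q$-TAZRP
($q$-Bosons) with inhomogeneous jump rates, \emph{SIGMA} 12 (2016), 037.

\end{thebibliography}

\end{document}
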